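\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{cite,enumerate,hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathbf m}
\newcommand{\rr}{\mathbf r}
\newcommand{\db}{\bar\delta}
\newcommand{\kb}{\bar\kappa}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\bf Energy minimizing skyrmion stacks via a factorization of the
  stray field interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  This paper gives a short proof of the theorem of Dubicki, Slastikov,
  Bernand-Mantel and Muratov on skyrmion pairs in stray field-coupled
  ferromagnetic bilayers. The theorem states that the reduced energy
  of a pair is minimized precisely by two concentric N\'eel skyrmions
  with a common, explicit radius and with prescribed, opposite
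  chiralities. We observe that the four terms which couple two layers
  are the expansion of a single product. Completing a square then
  decouples the layers and leaves a convex function of one variable,
  so that no analysis of the individual interaction functions is
  needed. The product formula also shortens the proof of the same
  authors' existence theorem for any number of layers with fixed
  skyrmion centers. In both theorems we obtain an explicit range of
  layer thicknesses, which for bilayers is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

Ferromagnetic layers that are separated by non-magnetic spacers still
interact through their stray fields, and this interaction can change
the type of the magnetic textures they carry. In bilayers with
perpendicular anisotropy it turns Bloch walls into pairs of N\'eel
walls of opposite chirality \cite{bellec10}, and it helps to bind
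skyrmionic bubbles into pairs \cite{hrabec17}. In thicker stacks the
coupling between the volume and the surface magnetic charges acts like
a depth-dependent Dzyaloshinskii-Moriya interaction (DMI)
\cite{lemesh18}.

For compact skyrmions in ultrathin multilayers, these effects were
analyzed by Dubicki, Slastikov, Bernand-Mantel and Muratov
\cite{dsbm25}. Building on the single layer theory of \cite{bms21},
they formally derived an energy $F_N$ that depends on the radii,
rotation angles and centers of $N$ skyrmions, one in each layer. They
proved that $F_N$ has a minimizer whenever the centers are fixed
\cite[Theorem 1]{dsbm25}. Their main result \cite[Theorem 2]{dsbm25}
identifies all the global minimizers for two layers without DMI. Its
proof bounds the volume-volume, surface-surface and volume-surface
interactions separately. To this end, three families of integrals of
Bessel functions are evaluated for concentric skyrmions by computer
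algebra. Two of them lead to complete elliptic integrals, and their
maxima are located by chains of four and five successive
differentiations. The later work \cite{bsm26} on bilayers with
opposite DMI constants relies on the same argument.

In the present work we keep the interactions together. Their sum
factorizes: the coupling of two layers is the integral of
$-J_0\,u^+u^-$, where $u^+$ depends only on the lower skyrmion, $u^-$
only on the upper one, and the Bessel function $J_0$ accounts for the
distance between their centers. Since $|J_0|\le1$, we have
\[
  -2J_0\,u^+u^-\ \ge\ -(u^+)^2-(u^-)^2 .
\]
This inequality replaces all the estimates of the interaction
functions in the proof of the bilayer theorem. The only integrals left
to evaluate are the three normalization constants in the definition of
the energy. For $N$ layers, the product formula rules out the collapse
of a skyrmion by one application of dominated convergence, with no
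distinction of cases.

The two ideas involved have a history in other settings. A planar
magnetization produces different fields on its two sides, because the
contributions of its in-plane and out-of-plane components add on one
side and subtract on the other. This was noticed by Mallinson
\cite{mallinson73} and observed for N\'eel skyrmions in
\cite{marioni17}, and it is the physical reason for the
factorization. Bounding the coupling across a plane by the couplings
of each half with its own mirror image is the basic step of the method
of reflection positivity \cite{fils78}; see \cite{gll07} for an
application to dipolar systems. Our contribution is to recognize this
structure in $F_N$. From \cite{dsbm25} we retain the choice of
competitors in the existence proof and the concluding one-variable
minimization in the bilayer proof.

The plan of the paper is the following. Section \ref{s:energy} defines
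$F_N$ and derives the product formula. Section \ref{s:landscape}
treats $N$ layers with fixed centers, see Theorem \ref{t:N}. Section
\ref{s:bilayer}, which can be read directly after section
\ref{s:energy}, proves the bilayer result, see Theorem
\ref{t:bilayer}. The three constants are computed in the Appendix.

\section{Energy of a stack of $N$ skyrmions}
\label{s:energy}

Number the layers from the bottom to the top. The skyrmion in layer
$n$ has radius $\rho_n>0$, rotation angle $\theta_n\in[-\pi,\pi)$ and
center $\rr_n\in\R^2$, and we write $c_n=\cos\theta_n$. It is of
N\'eel type if $c_n=\pm1$ and of Bloch type if $c_n=0$. Throughout,
$\db>0$ is the rescaled layer thickness, $\kb\in\R$ is the rescaled
DMI strength, and $\gamma$ is the Euler-Mascheroni constant. Both
theorems of \cite{dsbm25} concern the function \cite[(5.2)]{dsbm25}
\begin{equation}
  \label{eq:FN}
  F_N=\sum_{n=1}^N\left[\phi(\rho_n)-8\pi\kb\rho_nc_n
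    +\db\,\frac{\pi^3}{8}\rho_n(3c_n^2-1)\right]
  +\db\sum_{1\le n<k\le N}I_{nk},
\end{equation}
where $\phi(\rho)=-4\pi\rho^2\ln\big(\frac14e^{1+2\gamma}\rho^2\big)$.
With $\alpha=\sqrt{\rho_k/\rho_n}$ and
$\lambda=|\rr_n-\rr_k|/\sqrt{\rho_n\rho_k}$, the interaction of the
layers $n<k$ is
\begin{equation}
  \label{eq:I}
  I_{nk}=\sqrt{\rho_n\rho_k}\left\{
    \frac{\pi^3}{4}\big[3c_nc_kF_{vv}(\alpha,\lambda)
    -F_{ss}(\alpha,\lambda)\big]
    -4\pi\big[c_nF_{vs}(\alpha,\lambda)
    -c_kF_{vs}(\alpha^{-1},\lambda)\big]\right\},
\end{equation}
in which
\begin{align*}
  F_{vv}(\alpha,\lambda)&=\frac{32}{3\pi^2}\int_0^\infty
    \xi^2J_0(\lambda\xi)K_1(\alpha\xi)K_1(\xi/\alpha)\,d\xi,\\
  F_{ss}(\alpha,\lambda)&=\frac{32}{\pi^2}\int_0^\infty
    \xi^2J_0(\lambda\xi)K_0(\alpha\xi)K_0(\xi/\alpha)\,d\xi,\\
  F_{vs}(\alpha,\lambda)&=2\int_0^\infty
    \xi^2J_0(\lambda\xi)K_0(\alpha\xi)K_1(\xi/\alpha)\,d\xi.
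\end{align*}
The admissible radii are $\rho_n\in(0,L_0^{-1})$, where $L_0$ is a
fixed number satisfying
\begin{equation}
  \label{eq:L0}
  L_0>\bar L_0=\tfrac12e^{2+\gamma}.
\end{equation}

Here $J_0$ and $K_0,K_1$ are the usual Bessel and modified Bessel
functions. We recall from \cite[Chapter 10]{nist} that $J_0(0)=1$, and
that for all $t>0$ and a universal constant $C$
\begin{equation}
  \label{eq:bessel}
  |J_0(t)|<1,\qquad 0<tK_j(t)\le Ce^{-t/2}\quad(j=0,1),\qquad
  \lim_{t\to0}tK_0(t)=0.
\end{equation}
The prefactors of $F_{vv}$, $F_{ss}$ and $F_{vs}$ are the reciprocals
of the classical integrals (see Lemma \ref{l:const} in the Appendix)
\begin{equation}
  \label{eq:const}
  \int_0^\infty t^2K_1^2\,dt=\frac{3\pi^2}{32},\qquad
  \int_0^\infty t^2K_0^2\,dt=\frac{\pi^2}{32},\qquad
  \int_0^\infty t^2K_0K_1\,dt=\frac12 .
\end{equation}

We now insert the definitions of $F_{vv}$, $F_{ss}$ and $F_{vs}$ into
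\eqref{eq:I}. Up to sign, all four integrals acquire the same
numerical factor,
\[
  \frac{3\pi^3}{4}\cdot\frac{32}{3\pi^2}
  =\frac{\pi^3}{4}\cdot\frac{32}{\pi^2}=4\pi\cdot2=8\pi,
\]
and therefore
\[
  I_{nk}=-8\pi\sqrt{\rho_n\rho_k}\int_0^\infty\xi^2J_0(\lambda\xi)
  \big[K_0(\xi/\alpha)+c_nK_1(\xi/\alpha)\big]
  \big[K_0(\alpha\xi)-c_kK_1(\alpha\xi)\big]\,d\xi .
\]
Under the substitution $\xi=q\sqrt{\rho_n\rho_k}$ we have
$\xi/\alpha=\rho_nq$ and $\alpha\xi=\rho_kq$. Setting
\begin{equation}
  \label{eq:u}
  u_n^\pm(q)=\rho_n^2\,q\,\big[K_0(\rho_nq)\pm c_nK_1(\rho_nq)\big],
\end{equation}
we arrive at the product formula
\begin{equation}
  \label{eq:product}
  I_{nk}=-8\pi\int_0^\infty J_0(q|\rr_n-\rr_k|)\,u_n^+(q)\,u_k^-(q)\,dq,
  \qquad n<k.
\end{equation}
Finally, expanding the square of \eqref{eq:u} and using
\eqref{eq:const} with $t=\rho_nq$ gives
\begin{equation}
  \label{eq:norm}
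  \int_0^\infty(u_n^\pm)^2\,dq
  =\rho_n\left[\frac{\pi^2}{32}(1+3c_n^2)\pm c_n\right].
\end{equation}

\section{The landscape of $F_N$ for fixed skyrmion centers}
\label{s:landscape}

Since the interval of admissible radii is open, existence of a
minimizer amounts to excluding its two endpoints. The following result
is \cite[Theorem 1]{dsbm25}, with an explicit constant.

\begin{theorem}
  \label{t:N}
  Let $N\in\mathbb N$ and $L_0>\bar L_0$, and suppose that $\db>0$ and
  $\max\{\db,|\kb|\}<2/(3NL_0)$. Then for every choice of
  $\rr_1,\dots,\rr_N\in\R^2$ the function $F_N$ attains its minimum
  over $\rho_n\in(0,L_0^{-1})$ and $\theta_n\in[-\pi,\pi)$,
  $n=1,\dots,N$.
\end{theorem}

\begin{proof}
  {\bf Step 1.} By \eqref{eq:product}, \eqref{eq:norm} and the
  Cauchy-Schwarz inequality,
  \begin{equation}
    \label{eq:CS}
    |I_{nk}|\le\pi(\pi^2+8)\sqrt{\rho_n\rho_k}
    \le18\pi\sqrt{\rho_n\rho_k}.
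  \end{equation}
  Extend $F_N$ to vanishing radii by setting $\phi(0)=0$, and
  $u_n^\pm=0$ when $\rho_n=0$. Each $I_{nk}$ is then continuous: where
  $\rho_n\rho_k>0$ by \eqref{eq:bessel} and dominated convergence, and
  where $\rho_n\rho_k=0$ by \eqref{eq:CS}. Being continuous, and
  periodic in the angles, $F_N$ has a minimizer over
  $[0,L_0^{-1}]^N\times[-\pi,\pi)^N$.

  Fix $n$, and freeze the variables of all the other layers at their
  values in this minimizer. Let $G(\rho_n,\theta_n)$ be the sum of the
  terms of \eqref{eq:FN} that involve layer $n$, so that the $n$-th
  component of the minimizer minimizes $G$. It suffices to show that
  $G$ takes a negative value, whereas $G\ge0$ for $\rho_n=0$ and for
  $\rho_n=L_0^{-1}$.

  \smallskip\noindent{\bf Step 2.} Take $\theta_n=\pi/2$ and let
  $\rho_n\to0$. By \eqref{eq:bessel}, the functions
  $u_n^\pm(q)/\rho_n=\rho_nqK_0(\rho_nq)$ are uniformly bounded and
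  tend to zero pointwise, while the frozen functions $u_k^\pm$ are
  integrable. By dominated convergence in \eqref{eq:product}, every
  interaction term in $G$ is $o(\rho_n)$, as is $\phi(\rho_n)$. Hence
  \[
    G(\rho_n,\pi/2)=-\db\,\frac{\pi^3}{8}\rho_n+o(\rho_n)<0
  \]
  for small $\rho_n>0$.

  \smallskip\noindent{\bf Step 3.} For $\rho_n=0$ we have $G=0$. For
  $\rho_n=L_0^{-1}$ we have $\rho_k\le\rho_n$ for all $k$, and
  $\phi(\rho_n)>12\pi\rho_n^2$ by \eqref{eq:L0}. Thus \eqref{eq:CS}
  yields
  \[
    \frac{G}{\pi\rho_n}\ge\frac{12}{L_0}-8|\kb|-\frac{\pi^2}{8}\db
    -18(N-1)\db\ge\frac{12}{L_0}-18N\max\{\db,|\kb|\}>0.\qedhere
  \]
\end{proof}

\section{Application to bilayers without DMI}
\label{s:bilayer}

We now take $N=2$ and $\kb=0$, and minimize over the centers as
well. The next theorem is \cite[Theorem 2]{dsbm25}, together with the
optimal value of the threshold $\db_0$. As usual, the Lambert function
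$W_{-1}$ is the inverse of $w\mapsto we^w$ on $(-\infty,-1]$.

\begin{theorem}
  \label{t:bilayer}
  Let $\kb=0$, $L_0>\bar L_0$ and
  \[
    \db_0=\frac{64}{(16+\pi^2)L_0}\ln\frac{2L_0}{e^{1+\gamma}}>0 .
  \]
  If $0<\db<\db_0$, then $F_2$ attains its minimum over
  $\rho_{1,2}\in(0,L_0^{-1})$, $\theta_{1,2}\in[-\pi,\pi)$ and
  $\rr_{1,2}\in\R^2$. A configuration is a minimizer if and only if
  \begin{enumerate}[i)]
  \item $\rr_1=\rr_2$;
  \item $\theta_1=0$ and $\theta_2=-\pi$;
  \item $\rho_1=\rho_2=\rho_*$, with
    \begin{equation}
      \label{eq:rho}
      \rho_*=\frac{(16+\pi^2)\db}
      {-64\,W_{-1}\!\left(-\frac{16+\pi^2}{128}e^{1+\gamma}\db\right)} .
    \end{equation}
  \end{enumerate}
  If $\db\ge\db_0$, the minimum is not attained.
\end{theorem}

\begin{proof}
  {\bf Step 1.} Let $F(\rho)=\phi(\rho)-\frac\pi4(16+\pi^2)\db\rho$. We
  claim that
  \begin{equation}
    \label{eq:identity}
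    F_2=F(\rho_1)+F(\rho_2)+4\pi\db\,D,
  \end{equation}
  where
  \begin{equation}
    \label{eq:D}
    D=\rho_1(1-c_1)+\rho_2(1+c_2)+\int_0^\infty
    \Big[(u_1^+)^2+(u_2^-)^2-2J_0(q|\rr_1-\rr_2|)\,u_1^+u_2^-\Big]dq .
  \end{equation}
  Indeed, \eqref{eq:product} and \eqref{eq:norm} give
  \[
    4\pi D=\sum_{n=1}^2\rho_n\left[4\pi+\frac{\pi^3}{8}(1+3c_n^2)\right]
    +I_{12},
  \]
  and subtracting $\frac\pi4(16+\pi^2)$ from the last bracket leaves
  $\frac{\pi^3}{8}(3c_n^2-1)$, as in \eqref{eq:FN}.

  All three terms of $D$ are non-negative, since $|c_n|\le1$ and
  $|J_0|\le1$. The first two vanish exactly when ii) holds. If ii)
  holds and $\rho_1=\rho_2$, then $u_1^+=u_2^->0$, and the integrand
  equals $2(1-J_0(q|\rr_1-\rr_2|))(u_1^+)^2$. Its integral vanishes
  exactly when $\rr_1=\rr_2$. Thus $F_2\ge F(\rho_1)+F(\rho_2)$, and
  for $\rho_1=\rho_2$ equality is equivalent to i) and ii).

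  \smallskip\noindent{\bf Step 2.} It remains to minimize $F$ on
  $(0,L_0^{-1})$. On this interval
  $w=\ln(\frac12e^{1+\gamma}\rho)<-1$ by \eqref{eq:L0}, and
  \[
    F'(\rho)=-16\pi\rho w-\frac\pi4(16+\pi^2)\db,\qquad
    F''(\rho)=-16\pi(w+1)>0 .
  \]
  Moreover, $F'(0^+)<0$ and
  $F'(L_0^{-1})=\frac\pi4(16+\pi^2)(\db_0-\db)$. If $\db<\db_0$, then
  $F$ therefore has a unique minimizer. It satisfies
  \[
    \rho w=-\frac{16+\pi^2}{64}\,\db,\qquad\text{that is,}\qquad
    we^w=-\frac{16+\pi^2}{128}\,e^{1+\gamma}\db,
  \]
  and so it equals $\rho_*$. By Step 1, we have $F_2\ge2F(\rho_*)$,
  with equality if and only if i)--iii) hold. If $\db\ge\db_0$, then
  $F$ is strictly decreasing, and Step 1 shows that the infimum of
  $F_2$ equals $2F(L_0^{-1})$ and is not attained.
\end{proof}

We close by noting that the same square is present in the thin film
energy from which $F_2$ is derived. For $n=1,2$, let
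$\m_n=(\m_n^\perp,m_n^\|):\R^2\to\mathbb S^2$ satisfy
$\m_n+\hat{\mathbf z}\in H^1(\R^2;\R^3)$, and define the $L^2(\R^2)$
functions $s_n=(-\Delta)^{1/4}(m_n^\|+1)$ and
$v_n=-(-\Delta)^{-1/4}\nabla\cdot\m_n^\perp$. In terms of the $L^2$
norm and inner product, the bilayer energy \cite[(4.2)]{dsbm25}
without DMI and applied field reads
\[
  \bar E_2(\m_1,\m_2)=\sum_{n=1}^2
  \big(\|\nabla\m_n\|^2+\|\m_n^\perp\|^2\big)
  +\frac{\db}{2}\Big(\|v_1+v_2\|^2-\|s_1+s_2\|^2
  -2\langle v_1,s_2\rangle+2\langle v_2,s_1\rangle\Big).
\]
Passing from $\m_n$ to $\widetilde\m_n=(-\m_n^\perp,m_n^\|)$ preserves
$s_n$ and reverses the sign of $v_n$. Expanding the squares, we find
\[
  \bar E_2(\m_1,\m_2)=\tfrac12\bar E_2(\m_1,\widetilde\m_1)
  +\tfrac12\bar E_2(\widetilde\m_2,\m_2)
  +\frac{\db}{2}\,\|(s_1+v_1)-(s_2-v_2)\|^2 .
\]
Hence, if $\m_1$ and $\m_2$ range over a common class that is
invariant under $\m\mapsto\widetilde\m$, the infimum of $\bar E_2$ is
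unchanged by restricting to the pairs $(\m,\widetilde\m)$, which are
considered as an ansatz in \cite{dsbm25,bsm26}. We do not claim that
every minimizer of $\bar E_2$ is of this form.

\appendix
\section{Appendix}

For completeness, we derive the three constants used above from the
standard formulas \cite[\S\S10.29, 10.32]{nist}
\begin{equation}
  \label{eq:basset}
  (tK_1(t))'=-tK_0(t),\qquad
  tK_1(t)=\int_0^\infty\frac{\cos(tx)}{(1+x^2)^{3/2}}\,dx,\qquad t>0.
\end{equation}

\begin{lemma}
  \label{l:const}
  The identities in \eqref{eq:const} hold.
\end{lemma}

\begin{proof}
  The function $g(t)=tK_1(t)$ satisfies $g(0^+)=1$ and $g(\infty)=0$,
  so the third integral equals $-\int_0^\infty gg'\,dt=\frac12$. By
  \eqref{eq:basset}, $g$ is the cosine transform of $(1+x^2)^{-3/2}$,
  and $tK_0=-g'$ is the sine transform of the integrable function
  $x(1+x^2)^{-3/2}$. Plancherel's theorem and the substitution
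  $x=\tan\varphi$ give
  \begin{align*}
    \int_0^\infty t^2K_1^2\,dt
    &=\frac\pi2\int_0^\infty\frac{dx}{(1+x^2)^3}
      =\frac\pi2\int_0^{\pi/2}\cos^4\varphi\,d\varphi
      =\frac{3\pi^2}{32},\\
    \int_0^\infty t^2K_0^2\,dt
    &=\frac\pi2\int_0^\infty\frac{x^2\,dx}{(1+x^2)^3}
      =\frac\pi2\int_0^{\pi/2}\sin^2\varphi\cos^2\varphi\,d\varphi
      =\frac{\pi^2}{32}.\qedhere
  \end{align*}
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{bellec10} A. Bellec, S. Rohart, M. Labrune, J. Miltat, and
  A. Thiaville. Domain wall structure in magnetic bilayers with
  perpendicular anisotropy. {\em EPL}, 91:17009, 2010.

\bibitem{bms21} A. Bernand-Mantel, C. B. Muratov, and T. M. Simon. A
  quantitative description of skyrmions in ultrathin ferromagnetic
  films and rigidity of degree $\pm1$ harmonic maps from $\R^2$ to
  $\mathbb S^2$. {\em Arch. Ration. Mech. Anal.}, 239:219--299, 2021.

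\bibitem{bsm26} A. Bernand-Mantel, V. V. Slastikov, and
  C. B. Muratov. Optimal skyrmion stability in antisymmetric ultrathin
  ferromagnetic bilayers. arXiv:2604.02070, 2026.

\bibitem{dsbm25} N. J. Dubicki, V. V. Slastikov, A. Bernand-Mantel,
  and C. B. Muratov. Skyrmion stacking in stray field-coupled
  ultrathin ferromagnetic multilayers. arXiv:2505.14649, 2025.

\bibitem{fils78} J. Fr\"ohlich, R. Israel, E. H. Lieb, and
  B. Simon. Phase transitions and reflection positivity. I. General
  theory and long range lattice models. {\em Commun. Math. Phys.},
  62:1--34, 1978.

\bibitem{gll07} A. Giuliani, J. L. Lebowitz, and E. H. Lieb. Striped
  phases in two dimensional dipole systems. arXiv:0707.3760, 2007.

\bibitem{hrabec17} A. Hrabec et al. Current-induced skyrmion
  generation and dynamics in symmetric bilayers. {\em Nat. Commun.},
  8:15765, 2017.

\bibitem{lemesh18} I. Lemesh and G. S. D. Beach. Twisted domain walls
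  and skyrmions in perpendicularly magnetized multilayers. {\em
    Phys. Rev. B}, 98:104402, 2018.

\bibitem{mallinson73} J. C. Mallinson. One-sided fluxes -- a magnetic
  curiosity? {\em IEEE Trans. Magn.}, 9:678--682, 1973.

\bibitem{marioni17} M. A. Marioni, M. Penedo, M. Ba\'cani, J. Schwenk,
  and H. J. Hug. Halbach arrays at the nanoscale from chiral spin
  textures. arXiv:1708.06123, 2017.

\bibitem{nist} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, and
  C. W. Clark, editors. {\em NIST Handbook of Mathematical
    Functions}. Cambridge University Press, 2010.

\end{thebibliography}

\end{document}
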